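\documentclass[english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\keyterm}[1]{\textbf{#1}}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WP}{\mathbb{WP}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
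\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{The 14th case VHS via its cusp at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clingher, Doran, Lewis, Novoseltsev and Thompson realized the ``14th case'' variation of Hodge structure as a graded piece of the cohomology of a family of Calabi-Yau threefolds with two nodes. We determine the whole variation of mixed Hodge structure of that family and find that the 14th case is a quotient of it, but not a subvariation. We then show that this behaviour is forced: no projective family of smooth or nodal Calabi-Yau threefolds, with any Hodge numbers, has the 14th case as a subvariation, provided that its limit at the point of finite monodromy has terminal singularities or, more generally, unobstructed deformations. The obstruction is a cusp of the period map. With no hypothesis on the limit, we prove that a smooth realization with $h^{2,1}=1$ would produce a Kuranishi space having a cuspidal curve as an irreducible component.
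\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Doran and Morgan \cite{DM} showed that there are fourteen real variations of Hodge structure of type $(1,1,1,1)$ on $\PP^1\setminus\{0,1,\infty\}$ that admit an integral structure, have maximally unipotent monodromy at $0$ and have conifold monodromy at $1$. Thirteen of them are the third cohomology of a family of smooth Calabi-Yau threefolds. This paper is about the remaining one, the \keyterm{14th case}, whose Picard-Fuchs operator is
\begin{equation}\label{eq:L}
L=\theta^4-z\left(\theta+\tfrac1{12}\right)\left(\theta+\tfrac5{12}\right)\left(\theta+\tfrac7{12}\right)\left(\theta+\tfrac{11}{12}\right),\qquad \theta=z\frac{d}{dz}.
\end{equation}
We write $\bV$ for the corresponding polarized rational variation of Hodge structure.

A geometric model for $\bV$ was found by Clingher, Doran, Lewis, Novoseltsev and Thompson \cite{CDLNT}; see also \cite{DMal} for a later construction by iterated twists. It is a family $Y_1$ of Calabi-Yau threefolds with two nodes, depending on a parameter $\xi_0=z/12^6$ and mirror to the complete intersection of bidegree $(2,12)$ in $\WP(1,1,1,1,4,6)$. The main theorem of \cite{CDLNT} gives an exact sequence
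\begin{equation}\label{eq:CDLNT}
0\longrightarrow W_2\longrightarrow H^3(Y_1,\QQ)\longrightarrow \bV\longrightarrow 0,\qquad \dim W_2=2.
\end{equation}

This leaves two questions. The first is whether \eqref{eq:CDLNT} splits, so that $\bV$ is really contained in the cohomology of $Y_1$. The second is whether some other family does better, and in particular whether $\bV$ is realized by smooth projective Calabi-Yau threefolds. To our knowledge, neither a smooth example nor an obstruction to one has been found.

We answer the first question by computing the variation of mixed Hodge structure completely. Let $\chi$ be the rank one local system defined by $\sqrt z$.

\begin{theorem}\label{thm:A}
There is an isomorphism of variations of mixed Hodge structure $H^3(Y_1,\QQ)\cong \QQ(-1)\oplus\bE$, where $\bE$ is an extension
\[0\longrightarrow \QQ(-1)\otimes\chi\longrightarrow \bE\longrightarrow\bV\longrightarrow0\]
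that does not split over any open disc in the base. The variation $\bE$ is generated by a holomorphic $3$-form with Picard-Fuchs operator $(\theta-\frac12)L$. The periods of this form over rational cycles are the rational linear combinations of the analytic continuations of
\begin{equation}\label{eq:Pi}
\Pi=\sum_{n\geqslant0}\frac{(6n)!\,n!}{(3n)!\,(2n)!\,\Gamma(\frac n2+1)^4}\,\xi_0^{n/2},\qquad\text{and}\qquad L\Pi=\frac{60}{\pi^2}\sqrt{\xi_0}.
\end{equation}
\end{theorem}

Our main result concerns the second question. It shows that the nodes and the failure of splitting are imposed by $\bV$ itself, through its behaviour at $z=\infty$. The monodromy there has order $12$, so any family of smooth Calabi-Yau threefolds realizing $\bV$ acquires, after a base change, a limit $X_0$ which is a Calabi-Yau threefold with canonical singularities \cite{Wang,Tosatti}.

\begin{theorem}\label{thm:B}
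Let $\cX\to\Delta$ be a projective family of Calabi-Yau threefolds with canonical singularities over a disc, whose general fibre $X_t$ is smooth or nodal. Let $z\colon\Delta\to\PP^1$ be a nonconstant holomorphic map with $z(0)=\infty$. Suppose that at least one of the following holds:
\begin{enumerate}
\item $X_0$ has terminal singularities, or isolated complete intersection singularities;
\item $X_0$ has isolated toric singularities;
\item the total space $\cX$ is smooth;
\item the classifying map from $\Delta$ to the Kuranishi space $\Def(X_0)$ factors through a smooth subgerm of $\Def(X_0)$.
\end{enumerate}
Then $H^3(X_t,\QQ)$ has no subvariation of mixed Hodge structure isomorphic to $z^*\bV$.
\end{theorem}

Nothing is assumed about $h^{2,1}(X_t)$, so the theorem also excludes special curves in moduli spaces of higher dimension. Condition (4) allows $X_0$ to have arbitrary canonical singularities. It holds whenever the reduced irreducible components of $\Def(X_0)$ are smooth, and whenever the family is nontrivial to first order at $0$.

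The key point is that the projectivized periods of $\bV$ near $z=\infty$ have leading terms $[1:\tau^2:\tau^3:\tau^5]$, where $\tau=z^{-1/6}$, so they trace out a cusp. If $X_0$ is smooth, this contradicts the local Torelli theorem and Griffiths transversality (compare \cite{BG}). Our task is to carry these two facts over to a singular limit. We do so in Theorem~\ref{thm:orders}, which applies to variations of any rank.

We expect that no family of smooth projective Calabi-Yau threefolds realizes $\bV$ at all, but we have not been able to remove the hypothesis on the limit. What we prove without it is Corollary~\ref{cor:cusp}: a smooth realization with $h^{2,1}=1$ would make a cuspidal curve an irreducible component of $\Def(X_0)$.

Several ingredients come from earlier work. Half-integer series such as \eqref{eq:Pi} were introduced for the mirror quintic by Walcher \cite{Walcher} and identified with normal functions in \cite{MW}. Their analogues for hypergeometric variations are studied in \cite{dAMSZ,GK}; what is new in Theorem~\ref{thm:A} is that the nodes of $Y_1$ produce this extension. The use of Serre duality to pass between deformations and the cohomology of $\Omega^1$ is borrowed from Namikawa \cite{Namikawa} and Gross \cite{Gross}. Nonvanishing of periods over vanishing cycles, as in \cite{SYZ,Wuebben}, offers another approach to certain isolated singularities. Obstructions to smooth fillings of a different nature may be found in \cite{CvS,EF}.
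\medskip

Here is an outline. Section~\ref{sect:review} fixes notation and collects the results on deformations and limits that we quote. In Section~\ref{sect:Y1} we integrate the $3$-form of $Y_1$ over a sphere passing through the nodes and prove Theorem~\ref{thm:A}. Section~\ref{sect:cusp} describes the cusp; its properties are recorded in Proposition~\ref{prop:cusp}. In Section~\ref{sect:periods} we regard periods as functions on the Kuranishi space and prove Theorem~\ref{thm:orders}. Finally, in Section~\ref{sect:consequences} we deduce Theorem~\ref{thm:B} and describe the case that remains open.

\section{Hodge Theory Review and Notation}\label{sect:review}

\subsection{Calabi-Yau Threefolds and Their Deformations}

A \keyterm{Calabi-Yau threefold} will be a normal complex projective threefold $X$ with canonical singularities, $\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$. Its singularities are Gorenstein and rational, so $H^2(X,\cO_X)=0$ and $H^3(X,\cO_X)\cong\CC$. The symbol $\Omega^1$ always denotes K\"ahler differentials.

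We have $\Hom(\Omega^1_X,\cO_X)=0$ by \cite[Corollary 8.6]{Kawamata}. Hence the Kuranishi space $\Def(X)$ pro-represents the deformation functor of $X$; see \cite[Section 2]{Gross}. It may be singular \cite{GrossObs}. By a theorem of Namikawa \cite{Namikawa}, it is smooth if $X$ has isolated complete intersection singularities, and in particular if $X$ is terminal.

A \keyterm{family} $f\colon\cX\to\Delta$ will be the restriction to a small disc, with coordinate $t$, of a flat projective morphism to a smooth algebraic curve, such that all fibres $X_t$ with $t\in\Delta$ are Calabi-Yau threefolds. We shrink $\Delta$ without comment and write $\Delta^*=\Delta\setminus\{0\}$. A family is induced by a \keyterm{classifying arc} $\gamma\colon\Delta\to\Def(X_0)$. Its order $\ord\gamma$ is the least order of vanishing of $h\circ\gamma$, as $h$ runs over the maximal ideal of $\Def(X_0)$.

\subsection{The Du Bois Complex}

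The Hodge filtration on $H^3(X,\CC)$ is computed by the filtered Du Bois complex $\DB^\bullet_X$ \cite{DuBois}. Rational singularities satisfy $\cO_X\simeq\DB^0_X$ \cite{Kovacs}, so for a Calabi-Yau threefold the natural map $H^3(X,\CC)\to H^3(X,\cO_X)$ is surjective with kernel $F^1$. We will need a similar description of $F^2$.

\begin{definition}
A Calabi-Yau threefold $X$ is \keyterm{mild} if its singularities are isolated and the first cohomology sheaf of $\DB^1_X$ vanishes.
\end{definition}

On a toric variety $\DB^1$ has no higher cohomology sheaves \cite[Chapter V, \S4]{GNPP}. So $X$ is mild if it has isolated toric singularities, and in particular if it is smooth or nodal.

\begin{lemma}\label{lem:mild}
If $X$ is mild, then $F^2H^3(X,\CC)$ is the kernel of the natural map from $H^3(X,\CC)$ to the hypercohomology group $H^3(X,[\cO_X\to\Omega^1_X])$.
\end{lemma}
\begin{proof}
Let $C$ be the cone of $\Omega^1_X\to\DB^1_X$. It is supported on a finite set and its first cohomology sheaf vanishes, so $H^1(X,C)=0$. The natural map $[\cO_X\to\Omega^1_X]\to\DB^\bullet_X/F^2$ has cone $C[-1]$. It therefore embeds $H^3(X,[\cO_X\to\Omega^1_X])$ in $H^3(X,\CC)/F^2$, compatibly with the maps from $H^3(X,\CC)$.
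\end{proof}

\subsection{Limits}\label{subsect:limits}

Let $f\colon\cX\to\Delta$ be a family. After a finite base change, the following statements hold.
\begin{enumerate}
\item[(L1)] The local system $\bH=R^3f_*\QQ|_{\Delta^*}$ underlies an admissible variation of mixed Hodge structure with unipotent monodromy. The specialization map $\spe\colon H^3(X_0,\QQ)\to H_{\lim}$ to its limit is a morphism of mixed Hodge structures. Morphisms of admissible variations induce morphisms of limits \cite{SZ,Saito}.
\item[(L2)] There is a projective resolution $\rho\colon\tld\cX\to\cX$ such that $\tld f=f\circ\rho$ is smooth over $\Delta^*$ and semistable at $0$ \cite{KKMS}. The variation $\tld\bH=R^3\tld f_*\QQ|_{\Delta^*}$ is pure and polarizable, and $\rho^*\colon\bH\to\tld\bH$ has kernel $W_2$. If $\cH$ is the canonical extension of $\tld\bH\otimes\cO_{\Delta^*}$, then by \cite{Steenbrink}
\[\cH/F^1\cH=R^3\tld f_*\cO_{\tld\cX},\qquad F^1\cH/F^2\cH=R^2\tld f_*\Omega^1_{\tld\cX/\Delta}(\log\tld X_0).\]
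\item[(L3)] The total space $\cX$ has rational singularities \cite{Elkik}, so $R^3f_*\cO_\cX=R^3\tld f_*\cO_{\tld\cX}$.
\end{enumerate}
Since all fibres have dimension three, $R^3f_*$ is right exact on coherent sheaves and commutes with base change. We use this repeatedly.

\section{The Nodal Family}\label{sect:Y1}

\subsection{An Affine Model}

In this section we work over a Zariski open subset of $\PP^1\setminus\{0,1,\infty\}$ on which the results of \cite{CDLNT} hold, shrinking it when necessary. Besides \eqref{eq:CDLNT}, we need only the description of $Y_1$ in \cite[Section 5.2]{CDLNT}. It is a nef complete intersection in a toric variety, and in a chart $\CC^4\times\CC^*$ with coordinates $(y_2,y_8,y_9,y_{745};y_{32})$ its equations are
\begin{align*}
g_0&=y_2y_{745}+y_{32}+1,\\
g_1&=y_{32}^{11}y_{745}+\xi_0y_2^2y_{745}+y_{32}y_8y_9+y_8^3+y_9^2.
\end{align*}
Its only singularities are the nodes $(\pm\xi_0^{-1/2},0,0,0;-1)$. By adjunction, its canonical sheaf is generated by a form $\Omega$ which is a constant multiple of
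\[\Res\frac{dy_2\wedge dy_8\wedge dy_9\wedge dy_{745}\wedge dy_{32}}{g_0g_1}=\pm\frac{dy_2\wedge dy_8\wedge dy_{32}}{y_2(2y_9+y_{32}y_8)}.\]

Let $Y'\subset Y_1$ be the part of this chart where $y_2\neq0$; it contains both nodes. Put $s=\sqrt{\xi_0}$ and substitute
\[y_{32}=u^2,\qquad y_2=-\frac{u^{11}}{sv},\qquad y_{745}=\frac{sv(u+u^{-1})}{u^{10}},\qquad y_8=u^4x,\qquad y_9=u^6y.\]
Then $g_0$ vanishes identically and $g_1$ becomes $u^{12}$ times the left hand side of
\begin{equation}\label{eq:model}
y^2+xy+x^3+s(u+u^{-1})(v+v^{-1})=0.
\end{equation}
Thus $Y'$ is the quotient of the hypersurface \eqref{eq:model} in $\CC^2\times(\CC^*)^2$ by the free involution $(u,v)\mapsto(-u,-v)$. The nodes are the images of the points $x=y=0$, $u,v\in\{\pm i\}$. We fix the constant so that $\Omega$ pulls back to
\[\frac{4}{(2\pi i)^3}\,\frac{dx}{2y+x}\wedge\frac{du}{u}\wedge\frac{dv}{v}.\]
The map $(x,y,u,v)\mapsto(x,-y-x,u,v^{-1})$ descends to an involution $j$ of $Y'$, which does not depend on the choice of $s$; it is called $i_2\circ i_3$ in \cite[Section 6.2]{CDLNT}. It preserves $\Omega$ and exchanges the nodes.

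Let $\tld Y\to Y_1$ be the blow-up of the nodes, with exceptional divisor $E=E_1\cup E_2$. Then $H^3(Y_1)=H^3(\tld Y,E)$. The form $\Omega$ is holomorphic on $\tld Y$ and restricts to zero on $E$, so it defines a generator $[\Omega]$ of $F^3H^3(Y_1)$. The value of $[\Omega]$ on a semianalytic $3$-cycle is the integral of $\Omega$, even if the cycle meets the nodes.

The subspace $W_2$ is the image of $H^2(E)$, that is, the kernel of $H^3(Y_1)\to H^3(\tld Y)$. Each quadric $E_k$ contributes a quotient of $H^2(E_k,\QQ)/\QQ[E_k]\cong\QQ(-1)$. As $\dim W_2=2$, we see that $W_2$ is the direct sum of two copies of $\QQ(-1)$, one for each node.

\subsection{Two Periods}

The function $y^2+xy+x^3$ has a nondegenerate critical point at the origin. For small $h$, let $\delta_h$ be the corresponding vanishing cycle on the curve $y^2+xy+x^3+h=0$. For a small fixed $\varepsilon>0$ it is represented by the loop $|x|=\varepsilon$, $|y|<\varepsilon^{3/2}$. Taking a residue in $y$ and expanding a geometric series, we get
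\begin{equation}\label{eq:elliptic}
\frac1{2\pi i}\int_{\delta_h}\frac{dx}{2y+x}=\frac1{(2\pi i)^2}\int_{\substack{|x|=\varepsilon\\|y|=\varepsilon^{3/2}}}\frac{dx\,dy}{xy+y^2+x^3+h}=\sum_{n\geqslant0}\frac{(6n)!}{(3n)!(2n)!n!}h^n.
\end{equation}

Take $s>0$ small and $h=s(u+u^{-1})(v+v^{-1})$. We define two cycles on \eqref{eq:model}, and use the same names for their images in $Y_1$. The first is the torus $T$ swept out by the above loop as $(u,v)$ runs over $|u|=|v|=1$. It avoids the nodes.

For the second, choose holomorphic coordinates $x',y'$ near the origin in which $y^2+xy+x^3=-(x'^2+y'^2)$. Let $\Sigma$ be the set
\[u=e^{i\alpha},\quad v=e^{i\beta},\quad |\alpha|,|\beta|\leqslant\tfrac\pi2,\quad (x',y')\in\RR^2,\quad x'^2+y'^2=4s\cos\alpha\cos\beta.\]
This is a family of vanishing cycles over a square, which collapse to points over its boundary. So $\Sigma$ is a topological $3$-sphere, varying continuously with $s$. It passes through the nodes at the corners of the square.

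We now integrate \eqref{eq:elliptic} term by term, using
\[\int_{-\pi/2}^{\pi/2}(2\cos\alpha)^n\,d\alpha=\frac{\pi\,n!}{\Gamma(\frac n2+1)^2}.\]
The integral over the full circle is twice this for even $n$, and zero for odd $n$. With suitable orientations we obtain
\[\int_\Sigma\Omega=\sum_{n\geqslant0}A(\tfrac n2)\,\xi_0^{n/2}=\Pi,\qquad \int_T\Omega=4\sum_{n\geqslant0}A(n)\,\xi_0^n,\]
where
\[A(m)=\frac{\Gamma(12m+1)\,\Gamma(2m+1)}{\Gamma(6m+1)\,\Gamma(4m+1)\,\Gamma(m+1)^4}.\]
These coefficients satisfy
\[(m+1)^4A(m+1)=12^6\left(m+\tfrac1{12}\right)\left(m+\tfrac5{12}\right)\left(m+\tfrac7{12}\right)\left(m+\tfrac{11}{12}\right)A(m).\]
So when $L$ is applied, everything cancels except $\theta^4$ of the term with $m=\frac12$. Since $A(\frac12)=960/\pi^2$, we have proved:

\begin{proposition}\label{prop:periods}
The period of $\Omega$ over $T$ is a nonzero solution of $L$. The period of $\Omega$ over $\Sigma$ is $\Pi$, and $L\Pi=\frac{60}{\pi^2}\sqrt{\xi_0}$.
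\end{proposition}

\subsection{The Extension}

We let $\theta$, and hence $L$, act on cohomology through the Gauss-Manin connection. Recall that the monodromy of $\bV$ is irreducible, even over $\CC$, because $L$ is hypergeometric and no exponent at $\infty$ is an integer \cite{BH}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $T$ avoids the nodes, it annihilates $W_2$ and defines a nonzero flat functional on $\bV$. By Proposition~\ref{prop:periods}, this functional and all of its monodromy translates annihilate the image of the single-valued section $L[\Omega]$. By irreducibility, $L[\Omega]$ is a section of $W_2\otimes\cO$.

Next we locate it inside $W_2$. The set $Z=Y_1\setminus Y'$ is compact and lies in the smooth locus, so $H^3_Z(Y_1)\cong H^3(Z)^\vee(-3)$ has weights at least $3$. Hence $W_2$ embeds in $H^3(Y')$. There $j$ acts on it, exchanging the lines attached to the two nodes. Let $\bL_+$ and $\bL_-$ be the eigenspaces of $j$ on $W_2$; they are local systems of rank one. The restriction of $[\Omega]$ to $Y'$ is fixed by $j$, so $L[\Omega]=\varphi\,\ell$ for a function $\varphi$ and a flat generator $\ell$ of $\bL_+$, both multivalued. Pairing with $\Sigma$ shows that $\ell$ is nonzero on $\Sigma$ and that $\varphi$ is a nonzero constant multiple of $\sqrt z$. Therefore
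\[L[\Omega]\neq0,\qquad(\theta-\tfrac12)L[\Omega]=0,\qquad \bL_+\cong\QQ(-1)\otimes\chi.\]
The monodromy commutes with $j$. It acts on $\bL_+$ and $\bL_-$ by opposite signs exactly when it exchanges the nodes, that is, when it changes the sign of $\sqrt z$. So $\bL_-\cong\QQ(-1)$ is constant.

The sections $\theta^k[\Omega]$ for $0\leqslant k\leqslant3$, together with $\ell$, span a flat subbundle of rank five complementary to $\bL_-\otimes\cO$. A flat complement to $\bL_-$ is unique, since $\bL_-$ is isomorphic to neither $\bL_+$ nor $\bV$. It is therefore defined over $\QQ$, and we call it $\bE$. By Griffiths transversality $\theta^k[\Omega]\in F^{3-k}$, and at a general point these sections project to a basis of $\bV_\CC$ adapted to the Hodge filtration. So $H^3(Y_1,\QQ)=\bL_-\oplus\bE$ is a decomposition of variations of mixed Hodge structure.

Suppose that over some disc a subvariation $\bV'\subset\bE$ mapped isomorphically onto $\bV$. Then $\bV'\otimes\cO$ would contain $F^3$, and hence $L[\Omega]$. This is impossible, as $\bV'\cap W_2=0$.

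Finally, the local subsystem of $\bE^\vee$ generated by $\Sigma$ surjects onto $\bL_+^\vee$. It is not isomorphic to $\bL_+^\vee$, because $\Pi$ is not an odd function of $\sqrt{\xi_0}$. So it meets $\bV^\vee$ nontrivially, and is therefore all of $\bE^\vee$. This gives the description of the periods.
\end{proof}

\section{The Cusp at Infinity}\label{sect:cusp}

We next isolate the feature of $\bV$ that is responsible for this extension.

\begin{definition}\label{def:orders}
A \keyterm{variation of Calabi-Yau type} on $\Delta$ is a polarized rational variation of Hodge structure $\bU$ of weight $3$, defined on the whole disc, with $F^4=0$ and with $F^3$ a nonconstant line subbundle of $\cU=\bU\otimes\cO_\Delta$. Let $U_0$ be the Hodge structure at $t=0$. We identify its elements with flat sections. If $\varpi$ generates $F^3\cU$, the \keyterm{orders} of $\bU$ are
\[\nu_k=\min\{\ord_{t=0}\pair{e,\varpi} : e\in F^kU_0\},\qquad k=1,2.\]
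\end{definition}

The orders do not depend on $\varpi$, and a base change of degree $n$ multiplies both by $n$. Since $F^1=(F^3)^\perp$, we have $1\leqslant\nu_1<\infty$.

Let $\varpi$ be a generator of $F^3$ for $\bV$ with $L\varpi=0$, and put $\psi=z^{-1/12}$. Near $z=\infty$, the operator \eqref{eq:L} has a basis of solutions $\psi^k\phi_k(\psi^{12})$, where $k\in\{1,5,7,11\}$ and $\phi_k$ is holomorphic with $\phi_k(0)=1$. Define flat sections $e_k$ by
\[\pair{e_k,\varpi}=\psi^k\phi_k(\psi^{12}).\]
They are eigenvectors of the local monodromy $M$, whose characteristic polynomial is the twelfth cyclotomic polynomial. The pullback of $\bV$ to the punctured $\psi$-disc has trivial monodromy, so it extends to a polarized variation of Hodge structure $\bU$ on the whole disc \cite{Schmid}. The section $\varpi_1=\varpi/(\psi\phi_1)$ generates $F^3\cU$.

The rotation $\psi\mapsto e^{2\pi i/12}\psi$ fixes the origin, so $M$ is an automorphism of the Hodge structure $U_0$. Hence the four Hodge components of $U_0$ are the eigenlines $\CC e_k$. In particular, every rational Hodge substructure of $U_0$ is stable under $M$. As the characteristic polynomial of $M$ is irreducible over $\QQ$, so is $U_0$.

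The periods $\pair{e_k,\varpi_1}$ vanish to order $k-1$, so $F^1U_0$ is spanned by $e_5,e_7,e_{11}$. The section $\psi^{-3}\nabla_{\partial/\partial\psi}\varpi_1$ is holomorphic and lies in $F^2\cU$, and its value at $0$ pairs nontrivially with $e_5$. Since $F^2$ is isotropic, $F^2U_0$ must be spanned by $e_7$ and $e_{11}$. We conclude:

\begin{proposition}\label{prop:cusp}
The pullback of $\bV$ by $z=\psi^{-12}$ extends across $\psi=0$ to a variation of Calabi-Yau type. The rational Hodge structure $U_0$ is irreducible, and the orders are $\nu_1=4$ and $\nu_2=6$.
\end{proposition}

Seven of the fourteen variations in \cite{DM} have finite monodromy at infinity. Their orders are computed in the same way and listed in Table~\ref{table:orders}. The 14th case is the only one with $\nu_2<2\nu_1$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Exponents at $\infty$ & $(\nu_1,\nu_2)$ & $\nu_2/\nu_1$\\
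\hline
$(1,2,3,4)/5$ & $(1,2)$ & $2$\\
$(1,2,4,5)/6$ & $(1,3)$ & $3$\\
$(1,3,5,7)/8$ & $(2,4)$ & $2$\\
$(1,3,7,9)/10$ & $(2,6)$ & $3$\\
$(3,4,8,9)/12$ & $(1,5)$ & $5$\\
$(2,3,9,10)/12$ & $(1,7)$ & $7$\\
$(1,5,7,11)/12$ & $(4,6)$ & $3/2$\\
\hline
\end{tabular}
\medskip
\caption{Orders at infinity, on the smallest cover with trivial monodromy.}\label{table:orders}
\end{table}

\begin{remark}\label{rem:A2}
The numbers $4$ and $6$ are visible in $Y_1$. After rescaling $x$ and $y$ and completing the square and the cube, \eqref{eq:model} becomes
\[y^2+x^3-3\psi^4x-2\psi^6+(u+u^{-1})(v+v^{-1})=0.\]
As $\psi\to0$ each node degenerates to an $A_2$ singularity, and the family runs along the cuspidal discriminant in its versal deformation.
\end{remark}

\section{Periods on the Kuranishi Space}\label{sect:periods}

The aim of this section is the following general result. Its first part is a local Torelli theorem at a singular fibre, and holds for arbitrary canonical singularities.

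\begin{theorem}\label{thm:orders}
Let $f\colon\cX\to\Delta$ be a family with classifying arc $\gamma$, and let $\bU$ be a variation of Calabi-Yau type on $\Delta$ such that the rational Hodge structure $U_0$ is irreducible. Suppose that there is an injective morphism of variations of mixed Hodge structure $\iota\colon\bU|_{\Delta^*}\to R^3f_*\QQ|_{\Delta^*}$. Then
\[\ord\gamma=\nu_1.\]
Furthermore, $\nu_2\geqslant2\nu_1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X_0$ is mild;
\item[(b)] $X_t$ is mild for $t\neq0$, and $\gamma$ factors through a smooth subgerm of $\Def(X_0)$.
\end{enumerate}
\end{theorem}

The inequality is sharp, as the mirror quintic at its Fermat point shows (the first line of Table~\ref{table:orders}). Both the hypotheses and the conclusions are unchanged by a finite base change, so we assume from now on that (L1)--(L3) hold.

\subsection{Period Functions}

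Let $q\colon\fX\to D=\Def(X_0)$ be the Kuranishi family; the germ $D$ may be singular or nonreduced. Since $H^2(X_0,\cO_{X_0})=0$, cohomology and base change shows that $R^3q_*\cO_\fX$ is invertible. We fix a trivialization of it. After shrinking $D$, we may extend the classes in $H^3(X_0,\CC)=(R^3q_*\CC)_0$ linearly to classes on $\fX$.

\begin{definition}
The \keyterm{period function} $p_c\in\cO_D$ of a class $c\in H^3(X_0,\CC)$ is its image under $R^3q_*\CC\to R^3q_*\cO_\fX\cong\cO_D$.
\end{definition}

The next lemma takes the place of Griffiths transversality.

\begin{lemma}\label{lem:transversality}
Let $d\in D$ be a point with maximal ideal $\fm_d$, whose fibre $X$ is a mild Calabi-Yau threefold. If $c|_X\in F^2H^3(X,\CC)$, then $p_c\in\fm_d^2$.
\end{lemma}
\begin{proof}
Let $I=\fm_d\cO_\fX$. By flatness $I/I^2\cong(\fm_d/\fm_d^2)\otimes\cO_X$ is free. The conormal map $I/I^2\to\Omega^1_\fX|_X$ is injective at the smooth points of $X$, where $\fX$ is locally a product, so it is injective everywhere. Its cokernel is $\Omega^1_X$. Hence the surjection of complexes
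\[K=[\cO_\fX/I^2\to\Omega^1_\fX|_X]\longrightarrow[\cO_X\to\Omega^1_X]\]
is a quasi-isomorphism. By Lemma~\ref{lem:mild}, the class $c|_X$ maps to zero in $H^3(X,K)$. The map $\CC_X\to\cO_\fX/I^2$ factors through $K$, so $c|_X$ also maps to zero in $H^3(X,\cO_\fX/I^2)\cong\cO_D/\fm_d^2$. Its image there is the class of $p_c$.
\end{proof}

We now compare period functions with the periods of $\bU$. As $\bU$ is pure of weight $3$, its image meets $W_2$ trivially, so $\rho^*\iota$ embeds it in $\tld\bH$. By polarizability we can write $\tld\bH=\bU|_{\Delta^*}\oplus\bU'$. This decomposition passes to the canonical extensions and their Hodge filtrations, giving $\cH=\cU\oplus\cU'$. The bundle $\cH/F^1\cH$ has rank one, so $F^1\cU'=\cU'$. Thus (L2) and (L3) give isomorphisms on the whole disc
\begin{equation}\label{eq:triv}
R^3f_*\cO_\cX\cong\cH/F^1\cH\cong\cU/F^1\cU\xrightarrow{\ \pair{\,\cdot\,,\varpi}\ }\cO_\Delta.
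\end{equation}
Let $r\colon H_{\lim}\to U_0$ be the morphism of mixed Hodge structures induced by $\rho^*$ and the projection to $\bU$. Note that $r\circ\iota$ is the identity. The trivialization \eqref{eq:triv} differs by a unit $\mu\in\cO_\Delta^*$ from the one pulled back from $D$, and therefore
\begin{equation}\label{eq:compare}
p_c\circ\gamma=\mu\pair{r(\spe c),\varpi}\qquad\text{for all }c\in H^3(X_0,\CC).
\end{equation}

The following lemma is where the irreducibility of $U_0$ is used.

\begin{lemma}\label{lem:lift}
The image of $\spe\colon H^3(X_0,\QQ)\to H_{\lim}$ contains $\iota(U_0)$.
\end{lemma}
\begin{proof}
Since $H^3(X_0,\CC)\to H^3(X_0,\cO_{X_0})$ is surjective, there is a class $c$ with $p_c(0)\neq0$. By \eqref{eq:compare} we have $r(\spe c)\notin F^1U_0$, so $\spe c\notin F^1H_{\lim}$. Now $F^1H_{\lim}$ has codimension $h^3(X_t,\cO_{X_t})=1$. So the cokernel $Q$ of $\spe$ is a mixed Hodge structure with $F^1Q=Q_\CC$. By strictness, the morphism $U_0\to Q$ induced by $\iota$ cannot be injective. As $U_0$ is irreducible, this morphism is zero.
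\end{proof}

\subsection{The Order of the Classifying Arc}

By \eqref{eq:compare} and Lemma~\ref{lem:lift}, every period of $\bU$ is, up to the unit $\mu$, the pullback of a function on $D$. Some period vanishes to order exactly $\nu_1$, so $\ord\gamma\leqslant\nu_1$. The opposite inequality says that the family moves no faster than its periods do.

\begin{proposition}\label{prop:torelli}
We have $\ord\gamma=\nu_1$.
\end{proposition}
\begin{proof}
It remains to show that $\ord\gamma\geqslant\nu_1$, and we may assume that $n=\nu_1-1$ is positive. Choose a complex flat section $e_0\notin F^1U_0$ and rescale $\varpi$ so that $\pair{e_0,\varpi}=1$. Then all periods of $\varpi$ are constant modulo $t^{\nu_1}$, so $\nabla_{\partial/\partial t}\varpi\in t^n\cU$.

The sequence
\[0\longrightarrow\cO_\cX\xrightarrow{\ dt\ }\Omega^1_\cX\longrightarrow\Omega^1_{\cX/\Delta}\longrightarrow0\]
is exact, because $\cX$ is reduced and $f$ is smooth on a dense open set. The sheaf $R^3f_*\Omega^1_{\cX/\Delta}$ vanishes, since its fibre at $0$ is dual to $\Hom(\Omega^1_{X_0},\cO_{X_0})=0$. We obtain an exact sequence
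\begin{equation}\label{eq:kappa}
R^2f_*\Omega^1_{\cX/\Delta}\xrightarrow{\ \kappa\ }R^3f_*\cO_\cX\xrightarrow{\ dt\ }R^3f_*\Omega^1_\cX\longrightarrow0.
\end{equation}

We claim that the image of $\kappa$ is divisible by $t^n$. Let $\lambda$ be a section of $R^2f_*\Omega^1_{\cX/\Delta}$ near $0$. K\"ahler differentials pull back to logarithmic differentials, so by (L2) the class $\rho^*\lambda$ is a holomorphic section of $F^1\cH/F^2\cH$. Lift it to $F^1\cH$ and let $\eta\in F^1\cU$ be the component of this lift in $\cU$. The connecting map $\kappa$ commutes with $\rho^*$. For the smooth family $\tld\cX|_{\Delta^*}$ it is, up to sign, the map $F^1/F^2\to F^0/F^1$ induced by $\nabla_{\partial/\partial t}$ \cite{KO}. So in the trivialization \eqref{eq:triv} we have
\[\kappa(\lambda)=\pm\pair{\nabla_{\partial/\partial t}\eta,\varpi}=\mp\pair{\eta,\nabla_{\partial/\partial t}\varpi},\]
where we have differentiated the identity $\pair{\eta,\varpi}=0$. This holds on $\Delta^*$, and hence on $\Delta$. The right hand side is divisible by $t^n$, which proves the claim.

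Put $R=\CC[t]/(t^n)$ and let $X_R$ be the restriction of $\cX$ to $\Spec R$. Tensoring \eqref{eq:kappa} with $R$ shows that
\[dt\colon H^3(X_R,\cO_{X_R})\longrightarrow H^3(X_R,\Omega^1_\cX|_{X_R})\]
is an isomorphism. The scheme $X_R$ is projective and Gorenstein of dimension three. Its dualizing sheaf is trivial, because it is trivial on $X_0$ and $H^1(X_0,\cO_{X_0})=0$. By Serre duality, evaluation on $dt$ is an isomorphism
\[\Hom(\Omega^1_\cX|_{X_R},\cO_{X_R})\longrightarrow H^0(X_R,\cO_{X_R}).\]
So there is a derivation $\zeta\colon\cO_\cX\to\cO_{X_R}$ with $\zeta(t)=1$.

Let $\epsilon^2=0$. The ring homomorphism $g\mapsto g+\epsilon\zeta(g)$ from $\cO_\cX$ to $\cO_{X_R}[\epsilon]$ sends $t$ to $t+\epsilon$. By flatness, it identifies the two deformations of $X_0$ over $R[\epsilon]$ obtained from $\cX$ by the substitutions $t\mapsto t$ and $t\mapsto t+\epsilon$. Since $D$ pro-represents the deformation functor, every $h\in\cO_D$ satisfies $h(\gamma(t+\epsilon))=h(\gamma(t))$ in $R[\epsilon]$. In other words, $(h\circ\gamma)'$ is divisible by $t^n$. Hence $\ord\gamma\geqslant n+1=\nu_1$.
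\end{proof}

\subsection{The Second Order}

It is now enough to show that the periods of classes in $F^2U_0$ come from functions with no linear term.

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
The first assertion is Proposition~\ref{prop:torelli}. Let $e\in F^2U_0$. We must show that $\pair{e,\varpi}$ vanishes to order at least $2\nu_1$.

Suppose that (a) holds. By Lemma~\ref{lem:lift} and the strictness of $\spe$, there is a class $c\in F^2H^3(X_0,\CC)$ with $\spe c=\iota(e)$. Lemma~\ref{lem:transversality} gives $p_c\in\fm_0^2$. So $p_c\circ\gamma=\mu\pair{e,\varpi}$ vanishes to order at least $2\ord\gamma=2\nu_1$.

Suppose that (b) holds, and let $S\subset D$ be a smooth subgerm through which $\gamma$ factors. By Lemma~\ref{lem:lift} there is a linear map $\sigma\colon U_0\otimes\CC\to H^3(X_0,\CC)$ with $\spe\circ\,\sigma=\iota$. Extend $e$ to a holomorphic section of $F^2\cU$, regarded as a holomorphic function $e(t)$ with values in $U_0\otimes\CC$. Then
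\[P(t,d)=p_{\sigma(e(t))}(d)\]
is a holomorphic function on the manifold $\Delta\times S$.

For small $t\neq0$, the restriction of $\sigma(e(t))$ to $X_t$ is $\iota(e(t))$, which lies in $F^2H^3(X_t,\CC)$. By Lemma~\ref{lem:transversality}, the function $P(t,\cdot)$ and its differential on $S$ both vanish at $\gamma(t)$. Since $S$ is smooth, we may let $t$ tend to $0$ and conclude that $p_{\sigma(e)}|_S$ and its differential vanish at the origin. The maximal ideal of $S$ is a quotient of that of $D$, so once again $p_{\sigma(e)}\circ\gamma=\mu\pair{e,\varpi}$ vanishes to order at least $2\ord\gamma=2\nu_1$.
\end{proof}

\section{Realizations of the 14th Case}\label{sect:consequences}

\subsection{The Obstruction}

We can now combine the results of the last two sections.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first reduce (1) and (3) to (4). In case (1), $\Def(X_0)$ is smooth by Namikawa's theorem. In case (3) we may therefore assume that $X_0$ has a singular point $x$. Then $t$ lies in the square of the maximal ideal of $\cO_{\cX,x}$, so no derivation $\cO_\cX\to\cO_{X_0}$ sends $t$ to $1$. The family is thus nontrivial to first order, so $\gamma$ is an embedding and its image is a smooth subgerm.

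Now suppose that $z^*\bV$ is a subvariation of $H^3(X_t,\QQ)$. Conditions (2) and (4) are preserved by base change, so we may assume that $z=\psi^{-12}$, where $\psi$ is holomorphic and vanishes at $0$ to some order $n\geqslant1$. By Proposition~\ref{prop:cusp}, $z^*\bV$ extends to a variation of Calabi-Yau type with $U_0$ irreducible and $(\nu_1,\nu_2)=(4n,6n)$. Condition (2) implies case (a) of Theorem~\ref{thm:orders}, and condition (4) implies case (b). Either way $6n\geqslant8n$, a contradiction.
\end{proof}

In particular, the two defects of $Y_1$ are shared by every realization with smooth or nodal general fibre that extends over $z=\infty$ with terminal singularities.

\begin{corollary}\label{cor:terminal}
Let $\cX\to\Delta$ be a family of terminal Calabi-Yau threefolds whose general fibre has at worst nodes, and let $z$ be as in Theorem~\ref{thm:B}. Suppose that $\Gr^W_3H^3(X_t,\QQ)$ contains $z^*\bV$. Then $X_t$ is singular, $W_2H^3(X_t,\QQ)\neq0$, and the extension of $z^*\bV$ by $W_2H^3(X_t,\QQ)$ does not split.
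\end{corollary}
\begin{proof}
If any of these conclusions failed, $z^*\bV$ would be a subvariation of $H^3(X_t,\QQ)$.
\end{proof}

\subsection{The Remaining Case}

Finally we return to the original problem of \cite{DM}, in which no limit at $z=\infty$ is given. One can always be supplied. A projective degeneration of smooth Calabi-Yau threefolds with finite monodromy is at finite Weil-Petersson distance \cite{Wang}. By \cite{Tosatti}, after a finite base change and a birational modification of the central fibre, it then has a normal central fibre $X_0$ with canonical singularities and trivial canonical sheaf. As these singularities are Du Bois, $h^1(X_0,\cO_{X_0})=h^1(X_t,\cO_{X_t})=0$. So we obtain a family in the sense of Section~\ref{sect:review}.

\begin{corollary}\label{cor:cusp}
Suppose that an algebraic family of smooth projective Calabi-Yau threefolds over a curve $B$ has third cohomology $z^*\bV$, for some nonconstant morphism $z\colon B\to\PP^1\setminus\{0,1,\infty\}$. Let $X_0$ be its limit, as above, at a puncture lying over $z=\infty$. Then the image of the classifying arc is an irreducible component of $\Def(X_0)_{\mathrm{red}}$, and it is a singular unibranch curve.
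\end{corollary}
\begin{proof}
The image of $\gamma$ is an irreducible curve germ, and it is singular by case (4) of Theorem~\ref{thm:B}. As $X_0$ has no vector fields, its Kuranishi family remains universal at nearby points. So for small $t\neq0$ the dimension of $\Def(X_0)$ at $\gamma(t)$ is $h^{2,1}(X_t)=1$. Hence any irreducible component containing the image of $\gamma$ is equal to it.
\end{proof}

For $Y_1$, Remark~\ref{rem:A2} shows that the cusp appears as a discriminant inside a larger deformation space, in which the nodes are smoothed. A smooth realization with $h^{2,1}=1$ would have no further deformations, and the cusp would have to be a whole component. We do not know whether a one-dimensional smoothing component of the Kuranishi space of a Calabi-Yau threefold can be singular. If it cannot, then Corollary~\ref{cor:cusp} rules out a smooth realization of the 14th case with $h^{2,1}=1$ altogether.

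\begin{thebibliography}{CDLNT16}

\bibitem[AMSZ10]{dAMSZ} P.~L. del Angel, S.~M\"uller-Stach, D.~van Straten and K.~Zuo, \emph{Hodge classes associated to 1-parameter families of Calabi-Yau 3-folds}, Acta Math. Vietnam. \textbf{35} (2010).

\bibitem[BG83]{BG} R.~Bryant and P.~Griffiths, \emph{Some observations on the infinitesimal period relations for regular threefolds with trivial canonical bundle}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem[BH89]{BH} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989).

\bibitem[CDLNT16]{CDLNT} A.~Clingher, C.~F. Doran, J.~Lewis, A.~Y. Novoseltsev and A.~Thompson, \emph{The 14th case VHS via K3 fibrations}, in Recent Advances in Hodge Theory, Cambridge Univ. Press, 2016; arXiv:1312.6433.

\bibitem[CvS22]{CvS} S.~Cynk and D.~van Straten, \emph{A special Calabi-Yau degeneration with trivial monodromy}, Commun. Contemp. Math. \textbf{24} (2022).

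\bibitem[DB81]{DuBois} P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981).

\bibitem[DM06]{DM} C.~F. Doran and J.~W. Morgan, \emph{Mirror symmetry and integral variations of Hodge structure underlying one-parameter families of Calabi-Yau threefolds}, in Mirror Symmetry V, Amer. Math. Soc., 2006; arXiv:math/0505272.

\bibitem[DMa19]{DMal} C.~F. Doran and A.~Malmendier, \emph{Calabi-Yau manifolds realizing symplectically rigid monodromy tuples}, Adv. Theor. Math. Phys. \textbf{23} (2019); arXiv:1503.07500.

\bibitem[EF26]{EF} D.~Eriksson and G.~Freixas i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi-Yau degenerations}, arXiv:2609.12849.

\bibitem[Elk78]{Elkik} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978).

\bibitem[GK24]{GK} V.~Golyshev and M.~Kerr, \emph{The arithmetic of Calabi-Yau motives and mobile higher regulators}, arXiv:2409.19549.

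\bibitem[GNPP88]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

\bibitem[Gro97a]{Gross} M.~Gross, \emph{Deforming Calabi-Yau threefolds}, Math. Ann. \textbf{308} (1997); revised version at arXiv:alg-geom/9506022.

\bibitem[Gro97b]{GrossObs} M.~Gross, \emph{The deformation space of Calabi-Yau $n$-folds with canonical singularities can be obstructed}, in Mirror Symmetry II, Amer. Math. Soc., 1997.

\bibitem[Kaw85]{Kawamata} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985).

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KO68]{KO} N.~Katz and T.~Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968).

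\bibitem[Kov99]{Kovacs} S.~Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999).

\bibitem[MW09]{MW} D.~R. Morrison and J.~Walcher, \emph{D-branes and normal functions}, Adv. Theor. Math. Phys. \textbf{13} (2009).

\bibitem[Nam94]{Namikawa} Y.~Namikawa, \emph{On deformations of Calabi-Yau 3-folds with terminal singularities}, Topology \textbf{33} (1994).

\bibitem[Sai90]{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sch73]{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Ste76]{Steenbrink} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976).

\bibitem[SYZ26]{SYZ} R.~Sun, C.~Yu and K.~Zuo, \emph{Rigidity criterion for certain Calabi-Yau families}, arXiv:2601.17894.

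\bibitem[SZ85]{SZ} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. \textbf{80} (1985).

\bibitem[Tos15]{Tosatti} V.~Tosatti, \emph{Families of Calabi-Yau manifolds and canonical singularities}, Int. Math. Res. Not. (2015); arXiv:1311.4845.

\bibitem[Wal07]{Walcher} J.~Walcher, \emph{Opening mirror symmetry on the quintic}, Comm. Math. Phys. \textbf{276} (2007).

\bibitem[Wan97]{Wang} C.-L. Wang, \emph{On the incompleteness of the Weil-Petersson metric along degenerations of Calabi-Yau manifolds}, Math. Res. Lett. \textbf{4} (1997).

\bibitem[Wue26]{Wuebben} B.~J. Wuebben, \emph{A vanishing-cycle obstruction to smoothing Calabi-Yau threefolds}, arXiv:2610.35911.

\end{thebibliography}

\end{document}
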